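\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{braket}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathbb{I}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\begin{center}
{\LARGE\bf Which spins can be smeared at the Planck scale?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the smeared space model of quantum geometry, generalised uncertainty relations (GURs) arise from a background that is quantised at a scale $\beta\ll\hbar$. The spin of a particle is a sum of matter, geometry and interaction terms, which obey a nonlinear subalgebra. So far this has been solved only for spin $1/2$, by means of an ansatz. Here, we find all of its solutions, for every spin $s$ and for an arbitrary background. The background is forced to carry the same spin as the particle, and the interaction is specified by $2s$ Hermitian involutions on its multiplicity space. There are exactly $2^{2s}$ solutions of minimal dimension, and the known qubit model is unique up to a sign. Each solution is unitarily equivalent to a rescaled canonical spin together with hidden degrees of freedom, and we give the observable that separates `geometric' qubits from canonical ones. When matter and geometry are uncorrelated, we obtain an exact spin GUR for isotropic backgrounds, and the sharp CHSH bound $2\sqrt2\,\hbar/(\hbar+\beta)$ for separable backgrounds. Finally, we classify the finite-dimensional solutions for every irreducible matter multiplet of every compact semisimple group.
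\end{abstract}

{\bf Keywords}: generalised uncertainty relations; smeared space; higher spin; qudits; Bell inequalities; loop groups

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec.1}

The Heisenberg uncertainty principle,
\begin{equation}
\Delta x^i\,\Delta p_j\geq\frac{\hbar}{2}\,\delta^i{}_j\,,
\end{equation}
allows either uncertainty to be arbitrarily small. Thought experiments that include gravity suggest, instead, that $\Delta x^i$ cannot fall below the Planck length \cite{Adler,Scardigli}. The resulting GURs are usually obtained by deforming the canonical commutators, which leads to well known difficulties \cite{Hossenfelder}. The smeared space model of Lake {\it et al.} \cite{Lake2018,Lake2019,Lake2020} obtains them by giving the background its own quantum state and its own quantum of action, $\beta\simeq\hbar\times10^{-61}$. (See \cite{Lake2026} for a recent overview.)

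Spin was introduced into the model by Lake, Miller and Liang \cite{Lake2019}, and studied in detail by Lake \cite{Lake2021}. For a spin-$1/2$ particle, these works use the operators
\begin{equation}\label{Lake}
\hat{\rm S}_i=\frac{\hbar}{2}\,\sigma_i\otimes\Id+\frac{\beta}{2}\,\Id\otimes\sigma_i
+\frac{\sqrt{\hbar\beta}}{2}\,\epsilon_{ijk}\,\sigma_j\otimes\sigma_k\,,
\end{equation}
whose three terms obey the same subalgebra as the three terms of the smeared orbital angular momentum. Each eigenvalue of $\hat{\rm S}_z$ has one separable eigenvector and one that is entangled with the background. The latter were named `geometric' qubits in \cite{Lake2021}.

Equation (\ref{Lake}) is an ansatz, and it has not been shown to be the only choice. The conclusion of \cite{Lake2019} that the background is fermionic was reached within this ansatz. In \cite{Lake2021}, higher spins and Bell inequalities were left for future work, and the multiparticle Hilbert space was chosen by analogy with the orbital sector. We know of no later treatment of these questions.

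In this paper we solve the subalgebra completely, for a particle of any spin $s$. We assume nothing about the dimension or spin content of the background, or about the form or rotational covariance of the interaction. From the solution we derive an exact spin GUR, the structure of the multiparticle Hilbert space, and a sharp Bell bound. We then extend the classification from ${\rm SU(2)}$ to all compact semisimple groups.

One of our solutions, for each $s$, is generated by the partial swap. This gate is familiar in quantum information theory \cite{Scarani}, where Audenaert, Datta and Ozols used it as a qudit analogue of a beam splitter \cite{ADO}. It reproduces (\ref{Lake}) for $s=1/2$, but there are other solutions for $s\geq1$, and it is one of these that reproduces the smeared position and momentum at large $s$. Our proofs use the standard rigidity argument for representations of semisimple Lie algebras \cite{NR}. The treatment of general groups adapts the loop group description of harmonic maps, due to Uhlenbeck and Segal \cite{Uhlenbeck,Segal}.

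The paper is organised as follows. Section \ref{Sec.2} reviews the model and states the problem. The classification is proved in Sec.~\ref{Sec.3.1}, and is applied to GURs, two-particle systems and Bell tests in Secs.~\ref{Sec.3.2}--\ref{Sec.3.4}. General groups are treated in Sec.~\ref{Sec.4}, and we conclude in Sec.~\ref{Sec.5}. Appendix \ref{App.A} collects the textbook facts that we need, and Appendix \ref{App.B} gives the spin-1 operators explicitly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The smeared space model and its spin subalgebra}\label{Sec.2}

In each Cartesian direction, the observable position and momentum of the model are
\begin{equation}\label{XP}
\hat X=\hat Q+\hat Q'\,,\quad \hat P=\hat\Pi+\hat\Pi'\,,\quad
[\hat Q,\hat\Pi]=i\hbar\,,\quad[\hat Q',\hat\Pi']=i\beta\,,
\end{equation}
where unprimed operators act on matter and primed operators act on the geometry \cite{Lake2019,Lake2021}. In a product state $\ket{\psi}\otimes\ket{g}$ the variances of the two terms add, which gives the GURs. The angular momentum $\hat{\bf X}\times\hat{\bf P}$ splits into matter, geometry and interaction terms, and spin is defined by demanding the same split with the same commutation relations.

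It is convenient to extract the dimensionful constants, writing
\begin{equation}\label{S}
\hat{\rm S}_i=\hbar J_i+\beta K_i+\sqrt{\hbar\beta}\,M_i\,.
\end{equation}
The three terms are denoted $\hat{\mathcal S}_i$, $\hat{\mathcal S}'_i$ and $\hat{\mathbb S}_i$ in \cite{Lake2021}. The subalgebra given there becomes
\begin{subequations}\label{sub}
\begin{gather}
[J_i,J_j]=i\epsilon_{ijk}J_k\,,\quad[K_i,K_j]=i\epsilon_{ijk}K_k\,,\quad[J_i,K_j]=0\,,\label{sub.a}\\
[J_i,M_j]-[J_j,M_i]=i\epsilon_{ijk}M_k\,,\label{sub.b}\\
[K_i,M_j]-[K_j,M_i]=i\epsilon_{ijk}M_k\,,\label{sub.c}\\
[M_i,M_j]=i\epsilon_{ijk}(J_k+K_k)\,,\label{sub.d}
\end{gather}
\end{subequations}
where repeated Cartesian indices are summed.

We take $J_i$ to be the spin-$s$ matrices on $V=\mathbb C^d$, with $d=2s+1\geq2$. The unknowns are a nonzero inner product space $\mathcal G$ for the geometry, Hermitian operators $K_i$ on $\mathcal G$, and Hermitian operators $M_i$ on $V\otimes\mathcal G$. Unbounded operators are allowed. In that case $V\otimes\mathcal G$ is a common invariant domain, and Hermitian means symmetric on it.

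For later use, we define the total and relative generators, and a mixing angle,
\begin{equation}\label{TR}
T_i=J_i+K_i\,,\quad R_i=J_i-K_i\,,\quad t=\tan(\theta/2)=\sqrt\delta\,,\quad\delta=\beta/\hbar\,.
\end{equation}
Then $\hat{\rm S}_i=(\hbar+\beta)\Sigma_i$, where
\begin{equation}\label{Sigma}
\Sigma_i=\frac{J_i+tM_i+t^2K_i}{1+t^2}=\frac12\left(T_i+\cos\theta\,R_i+\sin\theta\,M_i\right).
\end{equation}
Given (\ref{sub.a}), comparing powers of $t$ shows that (\ref{sub.b})--(\ref{sub.d}) are equivalent to
\begin{equation}\label{pencil}
[\Sigma_i,\Sigma_j]=i\epsilon_{ijk}\Sigma_k\quad\text{for all real } t\,.
\end{equation}
A solution of the subalgebra is therefore a path of representations of ${\rm su(2)}$, which starts at the spin of the matter and ends at the spin of the geometry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary spin in smeared-space quantum mechanics}\label{Sec.3}

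On $V\otimes V$, let $\PP_\ell$ project onto total spin $\ell=0,\dots,2s$, and let $F$ swap the two factors. The relative generator changes $\ell$ by exactly one unit (see Appendix \ref{App.A}), so that
\begin{equation}\label{E}
R_i=\sum_{\ell=1}^{2s}\left(E^\ell_i+E^{\ell\dagger}_i\right),\quad E^\ell_i=\PP_\ell R_i\PP_{\ell-1}\,.
\end{equation}
All the smeared spin operators can be built from these blocks.

\subsection{One-particle systems}\label{Sec.3.1}

Our main result is the following.

\medskip
\noindent{\it Every solution of (\ref{sub}) has $\mathcal G=V\otimes W$ for some space $W$, with $K_i$ acting as the spin-$s$ matrices on $V$, and
\begin{equation}\label{M}
M_i=i\sum_{\ell=1}^{2s}\left(E^{\ell\dagger}_i-E^\ell_i\right)\otimes D_\ell\,,\quad D_\ell^\dagger=D_\ell\,,\quad D_\ell^2=\Id\,.
\end{equation}
Conversely, any $2s$ Hermitian involutions $D_\ell$ on $W$, commuting or not, give a solution. Two solutions are unitarily equivalent if and only if their tuples $(D_1,\dots,D_{2s})$ are. In every case,
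\begin{equation}\label{U}
\hat{\rm S}_i=(\hbar+\beta)\,UJ_iU^\dagger\,,\quad
U=\PP_0\otimes\Id+\sum_{\ell=1}^{2s}\PP_\ell\otimes e^{-i\theta D_\ell}\cdots e^{-i\theta D_1}\,.
\end{equation}}

Sufficiency is quickly checked. The unitary $U$ commutes with $T_i$, and
\begin{equation}
UE^\ell_iU^\dagger=E^\ell_i\otimes e^{-i\theta D_\ell}=E^\ell_i\otimes(\cos\theta-i\sin\theta\,D_\ell)\,.
\end{equation}
Hence $UR_iU^\dagger=\cos\theta\,R_i+\sin\theta\,M_i$, and $\Sigma_i=UJ_iU^\dagger$ for every $\theta$. This gives (\ref{pencil}) and (\ref{U}). We prove necessity in four steps.

\medskip
{\it Step 1: the linear equation.} We first recall Whitehead's lemma in explicit form. Put $\ad_i=[J_i,\,\cdot\,]$ and $\mathcal C=\ad_i\ad_i$. These maps act only on the first factor of $\End(V)\otimes\End(\mathcal G)$, where they are Hermitian for the trace inner product. Thus $\mathcal C$ is diagonalisable and commutes with each $\ad_i$, and the $\ad_i$ vanish on its kernel.

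Suppose that $\ad_iN_j-\ad_jN_i=i\epsilon_{ijk}N_k$. Projecting onto $\ker\mathcal C$ shows that $N_k$ has no component there. Applying $\ad_i$ and summing over $i$ gives
\begin{equation}
\mathcal CN_j=\ad_j\ad_iN_i+i\epsilon_{ijk}(\ad_kN_i+\ad_iN_k)=\ad_j\ad_iN_i\,.
\end{equation}
Therefore
\begin{equation}\label{Whitehead}
N_j=i[J_j,Y]\,,\quad Y=-i\,\mathcal C^{-1}\ad_iN_i\,,
\end{equation}
and $Y$ is Hermitian if the $N_i$ are.

\medskip
{\it Step 2: the geometry has spin $s$.} Regard $\Sigma_i$ as a formal power series in $t$. Suppose that it is conjugate to $J_i+t^nN_i+\mathcal O(t^{n+1})$, as is the case for $n=1$. The order-$t^n$ part of (\ref{pencil}) is then the equation of Step 1, so $N_i=i[J_i,Y]$, and conjugation by $\exp(it^nY)$ removes the term $t^nN_i$. By induction, $\Sigma_i$ is conjugate to $J_i$ up to any finite order.

Let $p$ be a noncommutative polynomial of degree $r$ with $p({\bf J})=0$. It follows that $p({\bf\Sigma})=0$ to all orders. But $(1+t^2)^rp({\bf\Sigma})$ is a polynomial in $t$, and its $t^{2r}$ coefficient is $p({\bf K})$. Hence
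\begin{equation}\label{identities}
p({\bf J})=0\quad\Longrightarrow\quad p({\bf\Sigma})=0\ \text{ for all }t\,,\quad p({\bf K})=0\,.
\end{equation}
The $J_i$ generate $\End(V)$, so $J_i\mapsto K_i$ extends to a unital $*$-homomorphism from $\End(V)$ to the operators on $\mathcal G$. Let $e_{mm'}$ be the image of $\ket{m}\!\bra{m'}$, and put $W=e_{ss}\mathcal G$. The map $\ket{m}\otimes w\mapsto e_{ms}w$ is an isometry from $V\otimes W$ onto $\mathcal G$, under which $K_i$ becomes the spin-$s$ matrix on $V$.

\medskip
{\it Step 3: the interaction is covariant.} Put $\ad'_i=[K_i,\,\cdot\,]$, $\mathcal C'=\ad'_i\ad'_i$ and $\omega=\ad_i\ad'_i$. Step 1 now applies to both (\ref{sub.b}) and (\ref{sub.c}), giving
\begin{equation}\label{YY}
M_i=i\,\ad_iY=i\,\ad'_iY'\,.
\end{equation}
The $M_i$ have no component in $\ker\mathcal C$ or $\ker\mathcal C'$, so neither do $Y$ and $Y'$. Applying $\ad_i$ or $\ad'_i$ to (\ref{YY}) gives $\mathcal CY=\omega Y'$ and $\mathcal C'Y'=\omega Y$.

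The maps $\mathcal C$, $\mathcal C'$ and $\omega$ are commuting Hermitian operators on $\End(V\otimes V)$. Consider a joint eigenspace in which $Y$ has a nonzero component, with eigenvalues $c>0$, $c'>0$ and $\lambda$. The last two equations give $\lambda^2=cc'$. With $\mu=\lambda/c'\neq0$, we have on this eigenspace
\begin{equation}
\sum_i(\ad_i-\mu\,\ad'_i)^2=c-2\mu\lambda+\mu^2c'=0\,.
\end{equation}
Each Hermitian map $\ad_i-\mu\,\ad'_i$ therefore annihilates the eigenspace. Taking commutators, so does $\ad_k+\mu^2\ad'_k$, and hence so does $\mu(1+\mu)\ad'_k$. Since $c'>0$, this forces $\mu=-1$. Thus $[T_i,Y]=0$. Setting $h=Y/2$ and using Schur's lemma, we obtain
\begin{equation}\label{h}
M_i=i[R_i,h]=2i[J_i,h]=-2i[K_i,h]\,,\quad h=\sum_{\ell=0}^{2s}\PP_\ell\otimes h_\ell\,.
\end{equation}
By (\ref{E}), $M_i$ has the form given in (\ref{M}), with Hermitian coefficients $D_\ell=h_\ell-h_{\ell-1}$.

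\medskip
{\it Step 4: the coefficients are involutions.} Write $M_\pm=M_x\pm iM_y$, and similarly for other vectors. Since $[R_i,R_j]=i\epsilon_{ijk}T_k$, Eq.~(\ref{sub.d}) implies $[M_+,M_-]=[R_+,R_-]$. For $\ell\geq1$, the $\ell$-th diagonal block of this equation is
\begin{equation}\label{block}
Z^-_\ell\otimes(D_\ell^2-\Id)+Z^+_\ell\otimes(D_{\ell+1}^2-\Id)=0\,,
\end{equation}
where $Z^\pm_\ell=\PP_\ell(R_+\PP_{\ell\pm1}R_--R_-\PP_{\ell\pm1}R_+)\PP_\ell$. The second term of (\ref{block}) is absent for $\ell=2s$. Moreover,
\begin{equation}
\bra{\ell,\ell}Z^-_\ell\ket{\ell,\ell}=\|\PP_{\ell-1}R_-\ket{\ell,\ell}\|^2>0
\end{equation}
by Appendix \ref{App.A}. Descending from $\ell=2s$, we find $D_\ell^2=\Id$ for every $\ell$.

In particular, all the operators are bounded, and $W$ may be completed to a Hilbert space. Finally, a unitary map that intertwines the $J_i$ and $K_i$ of two solutions acts only on their spaces $W$, and the $M_i$ determine the $D_\ell$. This gives the statement on equivalence and completes the proof.

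\medskip
Several consequences can be read off. For $s=1/2$ there is a single involution, so every solution is a direct sum of copies of the two with $D_1=\pm1$. To identify these, note that $h={\bf J}\cdot{\bf K}$ gives ${\bf M}=2\,{\bf J}\times{\bf K}$ and $D_\ell=\ell$. Hence (\ref{Lake}) is the solution $D_1=+1$, and it is the only irreducible one, up to the sign of the interaction. The same observation shows that no multiple of ${\bf J}\times{\bf K}$ is a solution for $s\geq1$.

This proves, without an ansatz, that the background seen by an electron has spin $1/2$, as proposed in \cite{Lake2019}. However, this cannot be a universal property of the background. A spin-1 particle admits no solution at all with a spin-$1/2$ geometry.

For general $s$, the minimal solutions have $W=\mathbb C$ and $D_\ell=\pm1$, so there are exactly $2^{2s}$ of them. For $s=1$, the theory of two projections \cite{Halmos} shows that the only other irreducible solutions are $D_1=\sigma_z$, $D_2=\cos\phi\,\sigma_z+\sin\phi\,\sigma_x$, with $0<\phi<\pi$. For $s\geq3/2$ there are irreducible solutions with $\dim W=n$ for every $n$. Indeed, with $k\in\mathbb Z_n$, the involutions $\ket{k}\mapsto\ket{-k}$, $\ket{k}\mapsto\ket{1-k}$ and $\Id-2\ket{0}\!\bra{0}$ generate a cyclic shift and a basis projector, and hence all of $\End(\mathbb C^n)$.

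Next, we consider the eigenstates. By (\ref{U}), the operators
\begin{equation}\label{Sbar}
\bar{\rm S}_i=(\hbar+\beta)\,UK_iU^\dagger=\beta J_i+\hbar K_i-\sqrt{\hbar\beta}\,M_i
\end{equation}
form a second, hidden spin, which commutes with every $\hat{\rm S}_j$. For a minimal solution, the joint eigenvectors of $\hat{\rm S}_z$ and $\bar{\rm S}_z$ are
\begin{equation}\label{eigen}
\ket{\ket{m,\bar m}}=U\ket{m}\ket{\bar m}
=\sum_\ell e^{-i\theta(D_1+\dots+D_\ell)}\,\PP_\ell\ket{m}\ket{\bar m}\,,
\end{equation}
with eigenvalues $(\hbar+\beta)m$ and $(\hbar+\beta)\bar m$. For the solution (\ref{Lake}), $U$ is a phase times the partial swap $(\Id-i\sqrt\delta\,F)/\sqrt{1+\delta}$. Up to phases, the states with $\bar m=m$ are then the canonical qubits of \cite{Lake2021}, and those with $\bar m=-m$ are the geometric qubits. For example,
\begin{equation}
\ket{\ket{\tfrac12,-\tfrac12}}\propto\ket{\uparrow}\ket{\downarrow}-i\sqrt\delta\,\ket{\downarrow}\ket{\uparrow}\,.
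\end{equation}
At fixed $m$, the two kinds are perfectly distinguished by $\bar{\rm S}_z$.

Two minimal solutions stand out. The {\it alternating} solution, $D_\ell=(-1)^{2s-\ell}$, has $h=F/2$ and is generated by the partial swap. The {\it uniform} solution, $D_\ell=1$, has $U=\sum_\ell e^{-i\ell\theta}\PP_\ell$. They coincide only for $s=1/2$, and the orbital sector favours the second, as we now show.

Fix a sequence of signs $\varepsilon_1,\varepsilon_2,\dots$, put $D_\ell=\varepsilon_{2s+1-\ell}$, and let $s\to\infty$. Following Holstein and Primakoff \cite{HP}, identify $\ket{s-n_1}\ket{s-n_2}$ with the number states of two oscillators $a$ and $b$. On states with finitely many quanta, $J_+/\sqrt{2s}\to a$ and $K_+/\sqrt{2s}\to b$. Using ${\bf T}^2=T_-T_++T_z^2+T_z$, we find
\begin{equation}
\frac{2s(2s+1)-{\bf T}^2}{4s}\to\frac12(a-b)^\dagger(a-b)\,.
\end{equation}
Both sides preserve the finite-dimensional spaces of fixed $n_1+n_2$, and the left-hand side equals $n(4s+1-n)/(4s)$ when $\ell=2s-n$. So $\PP_{2s-n}$ tends to the projector $\mathsf Q_n$ onto $n$ quanta of the mode $(a-b)/\sqrt2$, and
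\begin{equation}
M_+/\sqrt{2s}\to-i\sum_{n\geq1}\varepsilon_n\,(a-b)\,\mathsf Q_n\,.
\end{equation}
This is linear in the modes if and only if all the $\varepsilon_n$ are equal. For $\varepsilon_n=1$,
\begin{equation}
\frac{\hat{\rm S}_+}{\sqrt{s(\hbar+\beta)}}\to e^{-i\theta/2}\left(\sqrt{2\hbar}\,a+i\sqrt{2\beta}\,b\right)\equiv(\hat Q+i\hat\Pi)+(\hat Q'+i\hat\Pi')\,.
\end{equation}
Thus the transverse components of the uniform smeared spin contract to the smeared position and momentum (\ref{XP}).

\subsection{Spin uncertainty relations}\label{Sec.3.2}

Since $\hat{\rm S}_z$ has eigenstates, a minimum spin uncertainty can arise only from a restriction on states. The same is true in the orbital sector, where the state is taken to be a product. We therefore consider a product of an arbitrary matter state $\rho$ and an isotropic state of the geometry, that is, one commuting with the $K_i$. By Sec.~\ref{Sec.3.1}, the total state is $\rho\otimes(\Id/d)\otimes\varpi$, where $\varpi$ is a state on $W$.

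\medskip
\noindent{\it In any such state, and along any axis $z$, we have $\braket{\hat{\rm S}_z}=\hbar\braket{J_z}$ and
\begin{equation}\label{GUR}
(\Delta{\rm S}_z)^2=\hbar^2(\Delta J_z)^2+\hbar\beta\left[\frac{2C}{3}+\kappa\left(\braket{J_z^2}-\frac C3\right)\right]+\beta^2\,\frac C3\,,
\end{equation}
where $C=s(s+1)$. For $s=1/2$ the term containing $\kappa$ vanishes. For $s\geq1$, with $q_\ell=d^2-\ell^2$,
\begin{equation}\label{kappa}
\kappa=1-\sum_{\ell=1}^{2s-1}w_\ell\left(1+{\rm Re}\braket{D_\ell D_{\ell+1}}_\varpi\right),\quad
w_\ell=\frac{12\,\ell(\ell+1)\,q_\ell\,q_{\ell+1}}{(2\ell+1)\,d^2(d^2-1)(d^2-4)}\,.
\end{equation}}

To prove this, let $\tau$ denote the average over the geometry, which maps operators on $V\otimes\mathcal G$ to operators on $V$. By (\ref{h}), $M_z$ is a commutator with $K_z$, so $\tau(M_z)=\tau(K_zM_z)=\tau(M_zK_z)=0$. Also $\tau(K_z)=0$. Hence
\begin{equation}
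\tau(\hat{\rm S}_z)=\hbar J_z\,,\quad\tau(\hat{\rm S}_z^2)=\hbar^2J_z^2+\hbar\beta\,\tau(M_z^2)+\beta^2C/3\,.
\end{equation}
Because $D_\ell^2=\Id$, the operators $M_iM_j$ and $R_iR_j$ have the same diagonal blocks in $\ell$. The scalars ${\bf M}^2$ and ${\bf R}^2$ are therefore equal, and $\tau({\bf M}^2)=2C$. The Wigner--Eckart theorem, applied to the symmetric tensor $\tau(\{M_i,M_j\})$, then gives
\begin{equation}
\tau(M_z^2)=2C/3+\kappa\,(J_z^2-C/3)
\end{equation}
for some constant $\kappa$. This is (\ref{GUR}).

The same formula holds for $\tau(R_z^2)$, with $\kappa$ replaced by $1$. The only nonzero blocks of $M_z^2-R_z^2$ are $-E^{\ell+1}_zE^\ell_z\otimes(\Id+D_{\ell+1}D_\ell)$ and their adjoints. The corresponding blocks of $J_z^2=(T_z+R_z)^2/4$ are $E^{\ell+1}_zE^\ell_z/4$ and their adjoints. Taking the trace of $(M_z^2-R_z^2)J_z^2$ over $V\otimes V$, and averaging over $W$, yields
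\begin{equation}
(\kappa-1)\,d\;\tr_V\!\left[J_z^4-\tfrac C3J_z^2\right]
=-\frac12\sum_{\ell=1}^{2s-1}\|E^{\ell+1}_zE^\ell_z\|_2^2\left(1+{\rm Re}\braket{D_\ell D_{\ell+1}}_\varpi\right),
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Substituting (\ref{A.2}) and (\ref{A.3}) gives (\ref{kappa}).

We can also determine the range of $\kappa$. Summing the identity $3(2\ell+1)q_\ell q_{\ell+1}=q_\ell^3-q_{\ell+1}^3-(2\ell+1)^3$ over $1\leq\ell\leq d-2$ gives $d^2(d^2-1)(d^2-4)$. Since $8/9\leq4\ell(\ell+1)/(2\ell+1)^2<1$, it follows that $8/9\leq\sum_\ell w_\ell<1$. Hence
\begin{equation}
-1<1-2\sum_\ell w_\ell\leq\kappa\leq1\,.
\end{equation}
The smallest value is attained by the uniform solution and the largest by the alternating solution.

For fixed $\kappa$, the right-hand side of (\ref{GUR}) is minimised by an eigenstate of $J_z$, with the largest value of $m^2$ if $\kappa\leq0$ and the smallest otherwise. As $|\kappa|\leq1$, the square bracket is at least $\min\{C/3+m^2,\,C-m^2\}$, which is at least $2s/3$. Thus every solution has a minimum spin uncertainty,
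\begin{equation}\label{minimum}
(\Delta{\rm S}_z)^2\geq\hbar^2(\Delta J_z)^2+\tfrac23\,s\,\hbar\beta+\tfrac13\,s(s+1)\,\beta^2\,.
\end{equation}
Its scale is $\sqrt{\hbar\beta}$, rather than $\beta$.

\subsection{Two-particle systems}\label{Sec.3.3}

In \cite{Lake2021}, two options were considered for a pair of particles. They could share one geometric spin, or each could have its own. The second was adopted, and we now show that it is forced.

Let the Hilbert space be $V_{\rm A}\otimes V_{\rm B}\otimes\mathcal G$, with a solution of (\ref{sub}) on $V_{\rm A}\otimes\mathcal G$ and another on $V_{\rm B}\otimes\mathcal G$. We do not assume that $K^{\rm A}_i$ and $K^{\rm B}_i$ are different, or that they commute.

\medskip
\noindent{\it For $\beta>0$, the spins $\hat{\rm S}^{\rm A}_i$ and $\hat{\rm S}^{\rm B}_j$ commute if and only if $\mathcal G=V_{\rm A}\otimes V_{\rm B}\otimes W$, where $K^{\rm A}_i$ and $K^{\rm B}_i$ act on the first two factors, and $D^{\rm A}_\ell$ and $D^{\rm B}_{\ell'}$ act on $W$ with $[D^{\rm A}_\ell,D^{\rm B}_{\ell'}]=0$.}

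\medskip
Sufficiency is clear. For necessity, let $\mathfrak A$ be the unital algebra on $\mathcal G$ generated by the partial matrix elements $\bra{m}\hat{\rm S}^{\rm A}_i\ket{m'}$ between states of $V_{\rm A}$, and define $\mathfrak B$ likewise. Taking matrix elements of $[\hat{\rm S}^{\rm A}_i,\hat{\rm S}^{\rm B}_j]=0$ shows that $\mathfrak A$ and $\mathfrak B$ commute.

By (\ref{h}), the partial trace of $\hat{\rm S}^{\rm A}_i$ over $V_{\rm A}$ is $d_{\rm A}\beta K^{\rm A}_i$, so $K^{\rm A}_i\in\mathfrak A$. Then $\End(V_{\rm A})\otimes\mathfrak A$ contains all operators on the matter spin and geometric spin of A, and it contains $M^{\rm A}_i$. It therefore contains the coefficients $D^{\rm A}_\ell$ in (\ref{M}). The same holds for B, so $K^{\rm A}_i$ and $D^{\rm A}_\ell$ commute with $K^{\rm B}_j$ and $D^{\rm B}_{\ell'}$. This gives the stated factorisation. Applied to each pair, the argument extends to any number of particles.

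It follows that the single unitary $U=U_{\rm A}U_{\rm B}$ maps both canonical spins to the smeared ones. Consider any experiment whose gates and measurements are built from the $\hat{\rm S}^{\rm A}_i$ and $\hat{\rm S}^{\rm B}_j$. In a state $\rho_{\rm tot}$, its statistics are exactly those of the canonical state
\begin{equation}\label{effective}
\rho_{\rm eff}=\tr_{\mathcal G}\left(U^\dagger\rho_{\rm tot}U\right),
\end{equation}
with $\hbar\to\hbar+\beta$. The labels $\bar m$ in (\ref{eigen}) are traced out here. Thus, contrary to the hope expressed in \cite{Lake2021}, correlations between smeared spins cannot distinguish geometric qubits from canonical ones. An additional observable, such as (\ref{Sbar}), is needed. What such correlations can test is a restriction on $\rho_{\rm tot}$, to which we now turn.

\subsection{Bell inequalities}\label{Sec.3.4}

Let both particles have spin $1/2$. The observables $2\,{\bf n}\cdot{\bf\Sigma}$, for unit vectors ${\bf n}$, have outcomes $\pm1$, and the CHSH quantity \cite{CHSH} is
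\begin{equation}
\mathcal B=4\sum_{k,l=0}^1(-1)^{kl}\braket{({\bf n}_k\cdot{\bf\Sigma}^{\rm A})({\bf n}'_l\cdot{\bf\Sigma}^{\rm B})}\,.
\end{equation}
By (\ref{effective}), its maximum over all states is Tsirelson's value $2\sqrt2$ \cite{Tsirelson}. The maximum is smaller if only the matter is entangled.

\medskip
\noindent{\it Let $\delta\leq1/18$. Over all settings, and all mixtures of product states $\rho_{\rm AB}\otimes\rho'_{\rm A}\otimes\rho'_{\rm B}\otimes\varpi$ of the matter pair, the two geometric spins and $W$,
\begin{equation}\label{Bell}
\max|\mathcal B|=2\sqrt2\,\frac{\hbar}{\hbar+\beta}\,.
\end{equation}}

For a pure state of each geometric spin, (\ref{effective}) amounts to two-sided amplitude damping, up to local rotations. CHSH violation under this kind of noise has been studied through its breaking thresholds \cite{Zhang} and by numerical optimisation \cite{Doolittle}. Here, we need an exact optimum over the input state, the settings and the two damping axes.

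By linearity, we may take all the states to be pure and replace the commuting involutions $D^{\rm A}_1$ and $D^{\rm B}_1$ by signs. Put $\eta=1/(1+\delta)$, $\gamma=1-\eta$ and $\nu=\gamma/\sqrt\eta$, so that $\nu^2=\gamma\delta$. Averaging over a geometric spin with unit Bloch vector ${\bf g}$ replaces $2\,{\bf n}\cdot{\bf\Sigma}$ by $\sqrt\eta\,({\bf u}\cdot\vec\sigma+\nu x)$, where
\begin{equation}\label{u}
x={\bf n}\cdot{\bf g}\,,\quad{\bf u}=\sqrt\eta\,{\bf n}\pm\sqrt\gamma\,{\bf g}\times{\bf n}\,,\quad|{\bf u}|^2=1-\gamma x^2\,.
\end{equation}
Denote these quantities by $({\bf u}_k,x_k)$ for A and $({\bf v}_l,y_l)$ for B. Let $\xi^2=x_0^2+x_1^2+y_0^2+y_1^2$, and let $r$ be the common length of the two reduced Bloch vectors of the pure state $\rho_{\rm AB}$. Expanding, $\mathcal B/\eta=\mathcal B_0+\nu\mathcal B_1+\nu^2\mathcal B_2$, where $\mathcal B_0$, $\mathcal B_1$ and $\mathcal B_2$ collect the terms with two, one and no Pauli matrices.

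We bound $\mathcal B_0$ in two ways. For unit vectors, the maximal CHSH value of a two-qubit state is $2\sqrt{\lambda_1^2+\lambda_2^2}$, where $\lambda_1$ and $\lambda_2$ are the two largest singular values of its correlation matrix \cite{Horodecki}. Here these are $1$ and $\sqrt{1-r^2}$. The bound extends to vectors of length at most one, since $\mathcal B_0$ is affine in each vector. Hence
\begin{equation}\label{B0a}
\mathcal B_0\leq2\sqrt{2-r^2}\leq2\sqrt2-r^2/\sqrt2\,.
\end{equation}
On the other hand, the matrix $(-1)^{kl}$ has norm $\sqrt2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{B0b}
\mathcal B_0\leq\sqrt2\,\Big(\sum_k|{\bf u}_k|^2\sum_l|{\bf v}_l|^2\Big)^{1/2}\leq2\sqrt2-\gamma\xi^2/\sqrt2\,.
\end{equation}
Similarly, using $|\braket{{\bf u}_k\cdot\vec\sigma}|\leq r$ and $|\braket{{\bf v}_l\cdot\vec\sigma}|\leq r$,
\begin{equation}
\mathcal B_1\leq2r\Big(\sqrt{x_0^2+x_1^2}+\sqrt{y_0^2+y_1^2}\Big)\leq2\sqrt2\,r\xi\,,\quad\mathcal B_2\leq\xi^2/\sqrt2\,.
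\end{equation}
Taking the mean of (\ref{B0a}) and (\ref{B0b}) and completing the square, we obtain
\begin{equation}
\mathcal B/\eta\leq2\sqrt2-\frac{\sqrt2}{4}\left[(r-4\nu\xi)^2+\gamma(1-18\delta)\,\xi^2\right]\leq2\sqrt2\,.
\end{equation}
Reversing both ${\bf n}_k$ gives the same bound for $-\mathcal B$.

To attain the bound, take the matter singlet, both geometric spins along $z$, and all settings in the $xy$-plane. By (\ref{u}), ${\bf u}_k$ and ${\bf v}_l$ are then arbitrary unit vectors in this plane and $\xi=0$. The usual optimal choice gives $\mathcal B=2\sqrt2\,\eta$, which proves (\ref{Bell}).

Entanglement within the geometry is enough to exceed this value. In the model (\ref{Lake}), take the matter singlet and put the two geometric spins in the state $(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})/\sqrt2$, whose correlation matrix is $G={\rm diag}(1,1,-1)$. All single-spin averages vanish, so the observed correlation matrix is
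\begin{equation}
-\eta^2\,\Id+\gamma^2G-\eta\gamma\,(\Id\,\tr\,G-G)=-{\rm diag}(\eta-\gamma,\,\eta-\gamma,\,1)\,.
\end{equation}
The optimal CHSH value is then $2\sqrt{2(1+\delta^2)}/(1+\delta)$. The bound (\ref{Bell}) is therefore a nontrivial witness for entanglement involving the background.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The smeared-space representations of compact semisimple groups}\label{Sec.4}

The discussion in \cite{Lake2021} raises the question of whether other internal symmetries can be smeared. Let the $J_i$ now generate an irreducible unitary representation $V$ of a compact semisimple Lie algebra, and replace $\epsilon_{ijk}$ in (\ref{sub}) by its totally antisymmetric structure constants $f_{ijk}$. Up to the conclusion $[T_i,Y]=0$, Steps 1--3 used only this antisymmetry, the irreducibility of $V$, and the fact that $f_{ijk}N_k=0$ for all $i,j$ implies $N_k=0$. So again $\mathcal G=V\otimes W$, Eq.~(\ref{identities}) holds, and $[T_i,M_j]=if_{ijk}M_k$.

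Step 4 has no direct analogue, because $V\otimes V$ can have multiplicities. Nonetheless, when $W$ is finite-dimensional, the nonlinear relation (\ref{sub.d}) can be replaced by a problem about invariant subspaces. Put $H=V\otimes V\otimes W$ and $z=e^{i\theta}$, and consider the space of Laurent polynomials
\begin{equation}
\mathcal L=\left\{f\in H[z,z^{-1}]:f(-z)=Ff(z)\right\}.
\end{equation}
The operators $z^2$, $T_i$ and $zR_i$ act on $\mathcal L$. We call a subspace $\Lambda\subset\mathcal L$ an {\it invariant lattice} if it is invariant under these operators and $\mathcal L\cap z^nH[z]\subset\Lambda\subset z^{-n}H[z]$ for some $n$. A {\it based loop} is a matrix Laurent polynomial that is unitary on $|z|=1$ and equals $\Id$ at $z=1$.

\medskip
\noindent{\it The solutions $M_i$ on $H$ are in one-to-one correspondence with the invariant lattices, modulo multiplication by based loops that are even in $z$ and act only on $W$. For $W=\mathbb C$, these loops are the powers of $z^2$.}

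\medskip
We use two published results. First, every $z$-invariant subspace lying between $z^nH[z]$ and $z^{-n}H[z]$ equals $\Gamma(z)H[z]$ for a unique based loop $\Gamma$ (\cite{PS}, Sec.~8.3). Second, a matrix Laurent polynomial that is positive on the unit circle equals $\Xi^\dagger\Xi$ there, for some square matrix polynomial $\Xi$. This is the matrix Fej\'er--Riesz theorem \cite{Rosenblum}.

Given an invariant lattice, write $\tilde\Lambda=\Lambda\oplus z\Lambda=\Gamma H[z]$, and put $R_i(z)=\Gamma(z)^{-1}R_i\Gamma(z)$. The space $\tilde\Lambda$ is invariant under the group generated by the $T_i$, so the uniqueness of $\Gamma$ implies $[T_i,\Gamma]=0$. Invariance under $zR_i$ means that $zR_i(z)$ is a polynomial. As $R_i(z)$ is Hermitian on the circle, it contains only the powers $z^{-1}$, $1$ and $z$.

Now, $\mathcal L$ and $z\mathcal L$ are orthogonal in $L^2$ of the circle. The orthogonal complement of $z\tilde\Lambda=z^2\Lambda\oplus z\Lambda$ in $\tilde\Lambda$ therefore lies in $\mathcal L$. This complement is $\Gamma H$, so $\Gamma(-z)=F\Gamma(z)$, $\Lambda=\Gamma H[z^2]$ and $R_i(-z)=-R_i(z)$. Hence
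\begin{equation}\label{Rz}
R_i(e^{i\theta})=\cos\theta\,R_i+\sin\theta\,M_i
\end{equation}
for some Hermitian $M_i$. Then $\Sigma_i=\Gamma^{-1}J_i\Gamma$ satisfies (\ref{pencil}), and we have a solution. Two lattices give the same $M_i$ exactly when $\Gamma_2\Gamma_1^{-1}$ commutes with the $J_i$ and $K_i$, that is, when it acts only on $W$. It is then automatically even in $z$.

It remains to show that every solution arises in this way. Given $M_i$, define the Laurent polynomial $R_i(z)$ by (\ref{Rz}). By (\ref{identities}), both families $(T_i\pm R_i(z))/2$ obey all polynomial identities of the $J_i$. They commute with each other, since covariance and (\ref{pencil}) give $[T_i-\Sigma_i,\Sigma_j]=0$. Together, they define a unital action of $\End(V\otimes V)$ on $H[z,z^{-1}]$, which commutes with multiplication by $z$.

Let $\mathcal I$ be the space of Laurent polynomial maps $\phi(z):V\otimes V\to H$ with $T_i\phi=\phi T_i$ and $R_i(z)\phi=\phi R_i$. As for any module over a full matrix algebra, evaluation gives an isomorphism $(V\otimes V)\otimes\mathcal I\cong H[z,z^{-1}]$. The map $\phi(z)\mapsto\phi(-z)F$ is an involution of $\mathcal I$ that anticommutes with $z$. Thus $\mathcal I=\mathcal I_+\oplus z\mathcal I_+$, where $\mathcal I_+$ is its fixed space.

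Being finitely generated and torsion-free, $\mathcal I_+$ is free over the principal ideal domain $\mathbb C[z^2,z^{-2}]$. A basis of it is also a basis of $\mathcal I$ over $\mathbb C[z,z^{-1}]$, and so has $\dim W$ elements. These assemble into an operator $U_0(z)$ on $H$, with a Laurent polynomial inverse, such that
\begin{equation}\label{U0}
[T_i,U_0]=0\,,\quad U_0R_iU_0^{-1}=R_i(z)\,,\quad U_0(-z)=U_0(z)F\,.
\end{equation}
On the circle, $U_0^\dagger U_0$ is positive and commutes with the $T_i$ and $R_i$. It therefore acts only on $W$, and is even in $z$. Factorise it as $\Xi(z^2)^\dagger\,\Xi(z^2)$. Its determinant is a monomial, so $\det\Xi$ is a monomial and $\Xi^{-1}$ is a Laurent polynomial. Hence $U=U_0\,\Xi(z^2)^{-1}$ is unitary on the circle and still satisfies (\ref{U0}). Since $U(1)$ acts only on $W$, we may replace $U$ by $U\,U(1)^{-1}$, which is a based loop. With $\Gamma=U^{-1}$, the space $\Gamma H[z^2]=\mathcal L\cap\Gamma H[z]$ is an invariant lattice that yields $M_i$. This completes the proof.

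The result becomes fully explicit when $W=\mathbb C$ and $V\otimes V=\bigoplus_\alpha V_\alpha$ is multiplicity-free. Join $\alpha$ to $\alpha'$ when $\PP_\alpha R_i\PP_{\alpha'}\neq0$ for some $i$. This is the tensor product graph, known from the construction of $R$-matrices \cite{ZGB,MacKay}. It is connected, because the $J_i$ and $K_i$ act irreducibly, and $F$ has opposite signs on adjacent vertices.

The lattices invariant under $z^2$ and $T_i$ are $\bigoplus_\alpha z^{h_\alpha}V_\alpha[z^2]$, with integers $h_\alpha$ such that $F=(-1)^{h_\alpha}$ on $V_\alpha$. Invariance under $zR_i$ says that $h_\alpha\leq h_{\alpha'}+1$ for adjacent vertices. The minimal solutions are therefore exactly
\begin{equation}\label{height}
M_i=i\Big[R_i,\sum_\alpha h_\alpha\PP_\alpha\Big]\,,\quad|h_\alpha-h_{\alpha'}|=1\ \text{ on every edge}\,,
\end{equation}
with one solution for each such height function, up to an additive constant.

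For ${\rm SU(2)}$ the graph is a path with $2s$ edges, and we recover the count $2^{2s}$. For the $k$-th symmetric power of the fundamental representation of ${\rm SU}(N)$, the vertices are the Young diagrams $(2k-n,n)$, with $0\leq n\leq k$. Adjacent highest weights must differ by a root, so the graph is a path and there are $2^k$ solutions. For the quark doublet $({\bf 3},{\bf 2})$ of ${\rm SU(3)\times SU(2)}$, the graph is a square and there are six.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{Sec.5}

\subsection{Conclusions}

We have found all solutions of the smeared spin subalgebra for matter of any definite spin. Every spin can be smeared, but only by a geometry that carries the same spin, and commuting particles need independent geometric spins. The remaining freedom consists of $2s$ involutions. For $s=1/2$ it reduces to a sign, so that the operators of \cite{Lake2019,Lake2021} are essentially unique. For higher spins, the uniform solution contracts to the smeared position and momentum operators. For other compact semisimple groups, the involutions are replaced by invariant lattices.

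The classification also shows what can be observed. The smeared spins are unitarily equivalent to rescaled canonical ones, so any further departure from canonical statistics comes from a restriction on the joint state of matter and geometry. For the product states considered here, the departures are given exactly by (\ref{GUR}) and (\ref{Bell}). With $\delta\simeq10^{-61}$, both are far below present experimental sensitivity.

\subsection{Future work}

Three questions are left open by our analysis.

\begin{itemize}
\item The product form of the state is an assumption, and a projective measurement of $\hat{\rm S}_z$ does not in general preserve it. A dynamical law for the geometric spin is needed to decide when (\ref{GUR}) and (\ref{Bell}) apply, and whether any physical interaction couples to $\bar{\rm S}_i$.

\item Our proof of (\ref{Bell}) requires $\delta\leq1/18$. This covers the physical value, but we do not claim that the threshold is optimal. The maximum for $\delta$ of order one remains to be found.

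\item Step 1 relies on semisimplicity and on the finite dimension of $V$. Both fail for unitary particle representations of the Poincar\'e group, so a relativistic classification will need a different argument.
\end{itemize}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two equal spins in canonical quantum mechanics}\label{App.A}

The space $V\otimes V$ contains each total spin $\ell=0,\dots,2s$ once, with basis $\ket{\ell,m}$, and $F=\sum_\ell(-1)^{2s-\ell}\PP_\ell$. Since ${\bf R}$ is a vector operator under ${\bf T}$, it changes $\ell$ by at most one. Since it anticommutes with $F$, it has no diagonal blocks. This proves (\ref{E}). The $T_i$ and $R_i$ generate ${\rm so(4)}$, and the standard matrix elements are \cite{Biedenharn}
\begin{equation}\label{A.1}
|\bra{\ell,m}R_z\ket{\ell-1,m}|^2=\frac{(\ell^2-m^2)(d^2-\ell^2)}{4\ell^2-1}\,.
\end{equation}
In particular, $E^\ell_z\neq0$ for $1\leq\ell\leq2s$.

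The vectors $\PP_{\ell-1}R_+\ket{\ell,\ell}$ and $\PP_{\ell-1}R_z\ket{\ell,\ell}$ vanish, because their weights exceed $\ell-1$. If $\PP_{\ell-1}R_-\ket{\ell,\ell}$ also vanished, covariance would give $\PP_{\ell-1}{\bf R}\,\PP_\ell=0$, contradicting (\ref{A.1}). This is the fact used in Step 4.

The elementary sum
\[
\sum_{m=-\ell}^{\ell}(\ell^2-m^2)\left((\ell+1)^2-m^2\right)=\tfrac{2}{15}\,\ell(\ell+1)(2\ell-1)(2\ell+1)(2\ell+3)\,,
\]
together with (\ref{A.1}), gives
\begin{equation}\label{A.2}
\|E^{\ell+1}_zE^\ell_z\|_2^2=\frac{2}{15}\,\frac{\ell(\ell+1)\,q_\ell\,q_{\ell+1}}{2\ell+1}\,.
\end{equation}
Finally, $\tr_VJ_z^2=dC/3$ and $\tr_VJ_z^4=dC(3C-1)/15$, with $4C=d^2-1$, so that
\begin{equation}\label{A.3}
\tr_V\!\left[J_z^4-\tfrac C3J_z^2\right]=\frac{d(d^2-1)(d^2-4)}{180}\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The explicit form of the smeared spin-1 operators}\label{App.B}

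For $s=1$, the operator ${\bf J}\cdot{\bf K}$ equals $-2$, $-1$ and $1$ on $\ell=0,1,2$. The vector ${\bf J}\times{\bf K}$ has the block form (\ref{M}), with $(D_1,D_2)$ replaced by $(1/2,1)$. Its anticommutator with ${\bf J}\cdot{\bf K}$ therefore has coefficients $(-3/2,0)$. The general smeared spin of a qutrit is thus
\begin{equation}
\hat{\bf S}=\hbar{\bf J}+\beta{\bf K}+\sqrt{\hbar\beta}\left[({\bf J}\times{\bf K})\otimes D_2
+\tfrac13\left\{{\bf J}\cdot{\bf K},\,{\bf J}\times{\bf K}\right\}\otimes(D_2-2D_1)\right].
\end{equation}
Here $w_1=8/9$, so $\kappa=1$ for the alternating solution and $\kappa=-7/9$ for the uniform one. In the uniform case, Eqs.~(\ref{M}) and (\ref{A.1}) give $\|M_z\ket{1}\ket{\bar m}\|^2=0$, $1$ and $20/9$ for $\bar m=1$, $0$ and $-1$. The mean of these values is $29/27$, in agreement with the square bracket in (\ref{GUR}).

\end{document}
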